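\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linkcolor=black,colorlinks=true,citecolor=black]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}[1]{\lVert #1\rVert_{\min}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof that Geometric Inhomogeneous Random Graphs with
Minimum Component Distance Have No Small Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lengler and Todorovi\'c proved that in a Geometric Inhomogeneous Random Graph
with the minimum component distance and dimension at least two, the giant
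component cannot be cut into two parts of linear size by deleting $o(n)$ edges.
We give a short proof of this theorem whose only external tools are the
inequalities of Chebyshev, Chernoff and Efron--Stein. It does not use the
existence of a giant component, and it works for all weights with minimum
$\Omega(1)$, mean $O(1)$ and maximum $o(n)$.
\end{abstract}

\section{Introduction}

\emph{Geometric Inhomogeneous Random Graphs (GIRGs)}~\cite{BKLeu} are a model of
scale-free networks in which every vertex has a weight and a random position,
and edges are likely between vertices that are heavy or close. For power law
weights with exponent in $(2,3)$, a GIRG has a giant component
w.h.p.\footnote{\emph{With high probability}: with probability $1-o(1)$ as the
number $n$ of vertices grows.}, for a wide range of geometries~\cite{BKLgen}.
The robustness of this component is sensitive to the geometry. With euclidean
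distances it has balanced cuts with $n^{1-\Omega(1)}$ edges~\cite{BKLeu}. With
the \emph{Minimum Component Distance (MCD)}, under which two points are close as
soon as one of their coordinates is close, Lengler and Todorovi\'c~\cite{LT}
showed that in dimension $d\ge2$ every balanced cut has $\Omega(n)$ edges.

In this paper we give a simpler proof of the latter theorem. We set aside the
$\eps n$ lightest vertices. When such a vertex is put back, it acts like a random
edge: its first coordinate attaches it to one part of the graph, and its second
coordinate to another. This destroys the sparse cuts among the large components
of the remaining graph. What needs an argument is that these components already
contain nearly all of the giant. We show that this holds for at least one of the
values $\eps=\frac12,\frac14,\ldots,2^{-J}$, where $J$ is a constant, by summing a
single inequality over these values.

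\paragraph{Background on separators in MCD-GIRGs.}
The proof in~\cite{LT} splits the edge variables into two independent layers,
applies the giant component theorem of~\cite{BKLgen} to the first layer, and
uncovers the graph in six phases. The growth of the giant is then controlled by a
coupling argument, the degree bounds of~\cite{BKLgen}, and an Azuma--Hoeffding
inequality with error events. None of these steps is needed here. Kaufmann, Ravi
and Schaller~\cite{KRS} treat more general distance functions with the same
six-phase strategy. Kaufmann, Lengler, Schaller and Sturm~\cite{KLSS} show that
the vertices of at least polylogarithmic weight induce an expander, which is a
statement about a subgraph on $o(n)$ vertices. We are not aware of any other
proof of the theorem.

\paragraph{Background on the method.}
Counting the sparse cuts and then destroying them by sprinkling is the method of
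{\L}uczak and McDiarmid~\cite{LMD} for Erd\H{o}s--R\'enyi graphs. From~\cite{LT}
we take the ideas of sprinkling vertices of bounded weight, and of showing that
every large vertex set occupies many short intervals in a coordinate. The
summation over scales adapts an idea of Riordan and Warnke~\cite[Section~2]{RW}
for Achlioptas processes: a component of size $k$ survives $O(n/k)$ further steps
with constant probability, and survivors of different sizes are disjoint. Our
contribution is to combine this idea with vertices that connect through two
coordinates at once. Together they make any prior knowledge of the giant
unnecessary.

\paragraph{Structure of the Paper.}
Sections~\ref{secModel} and~\ref{secResult} contain the model and the theorem, and
Section~\ref{secOutline} explains the plan. After some standard preparations in
Section~\ref{secTools}, the theorem is proved in Section~\ref{secProof}.

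\section{Model}\label{secModel}

Fix constants $d\ge1$ and $\alpha>1$. The vertex set is $V=\{1,\ldots,n\}$, and
vertex $v$ has a deterministic weight $w_v>0$, which may depend on $n$. The
positions $x_v$ are independent and uniform in $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.
Given the positions, each pair $\{u,v\}$ becomes an edge of $G$ independently, with
a probability $p_{uv}$ that is a measurable function of $x_u$ and $x_v$.

\subsection{Requirements of the model}

\paragraph{Edge probabilities.}
Let $|a-b|_T$ be the distance on the circle $\mathbb R/\mathbb Z$, and let
$\dist{x-y}:=\min_{i\le d}|x_i-y_i|_T$. We require constants $c_L,c_U>0$ such that
\begin{equation}\label{EP}\tag{EP}
c_L\min\Big\{1,\frac{w_uw_v}{n\dist{x_u-x_v}}\Big\}^{\alpha}\le p_{uv}\le
c_U\min\Big\{1,\frac{w_uw_v}{n\dist{x_u-x_v}}\Big\}^{\alpha}.
\end{equation}
For $r\le1/2$, a ball of radius $r$ has volume between $2r$ and $2dr$. So, as
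in~\cite{LT}, it makes no difference whether the radius or the volume appears
in~\eqref{EP}.

\paragraph{Weights.}
For $Q\subseteq V$ let $w(Q):=\sum_{v\in Q}w_v$. We require only that
\begin{equation}\label{W}\tag{W}
w_{\min}=\Omega(1),\qquad w(V)=O(n),\qquad w_{\max}=o(n).
\end{equation}
The power law weights of~\cite{LT}, with exponent $\beta\in(2,3)$,
satisfy~\eqref{W}. Indeed, it is assumed there that $w_{\min}=\Omega(1)$, and that
for every $\gamma\in(1,\beta-1)$ there is a constant $c$ with
$\#\{v\mid w_v\ge w\}\le cnw^{-\gamma}$ for all $w\ge w_{\min}$, and hence for all
$w>0$. Integrating over $w\ge 1$ gives $w(V)=O(n)$, and $w=w_{\max}$ gives
$w_{\max}=O(n^{1/\gamma})$.

Multiplying all weights by a constant only affects $c_L$ and $c_U$. After
relabelling, we may therefore assume that $1\le w_1\le\dots\le w_n$.

\subsection{Notation}

We write $u\sim v$ for adjacency. An edge \emph{leaves} a set $S$ if exactly one
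of its endpoints is in $S$. For an induced subgraph $H$ of $G$ and $t>0$, let
\[
L_t(H):=\text{the union of all components $Q$ of $H$ with } w(Q)\ge t.
\]
This set can only grow when vertices are added to $H$. Constants may depend on
the model but not on $n$, and $n$ is always assumed to be sufficiently large.

\section{Our Result}\label{secResult}

As in~\cite{LT}, all sizes are measured against the order $n$ of the whole graph.

\begin{definition}
A \emph{$(\delta,\eta)$-cut} of a component of $G$ is a partition of its vertices
into two sets, each of size at least $\delta n$, with at most $\eta n$ edges
between them.
\end{definition}

\begin{theorem}[Main Theorem]\label{mainThm}
Let $d\ge2$, and let $G$ satisfy~\eqref{EP} and~\eqref{W}. For every $\delta>0$
there is an $\eta>0$ such that w.h.p.\ no component of $G$ has a
$(\delta,\eta)$-cut.
\end{theorem}

For power law weights and the largest component, this is the main theorem
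of~\cite{LT} (Theorem~3.2 there).

\section{Proof Outline}\label{secOutline}

\paragraph{Destroying the cuts.}
Let $F$ consist of the $\eps n$ lightest vertices. We first uncover $G-F$. Given
two disjoint sets of linear size in $G-F$, the vertices of $F$ create
$\Omega(\eps n)$ connections between them, except with probability
$e^{-\Omega(\eps n)}$. We can thus afford a union bound over the sparse cuts of
any subgraph whose number of components is a small multiple of $\eps n$. For a
large constant $K$ that does not depend on $\eps$, the set $L_{K/\eps}(G-F)$
induces such a subgraph (Lemma~\ref{lCut}).

\paragraph{Choosing $\eps$.}
It remains to see that $L_{K/\eps}(G-F)$ misses few vertices of the giant. It is
not enough that $F$ is small: deleting a random $\eps$-fraction of a long cycle
leaves pieces of size about $1/\eps$. We use instead that a component of $G-F$ of
weight below $K/\eps$ has constant probability of receiving no edge from $F$. So
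if $F$ attaches many such components to the giant, then many others remain as
components of $G$, and their weights are of order $1/\eps$. Since $G$ has only
$n$ vertices, this cannot happen at too many scales (Lemma~\ref{lScale}).

\section{Preliminaries and Tools}\label{secTools}

\subsection{Tools}

Besides Chebyshev's inequality, we quote the following two results.

\begin{lemma}[{Chernoff bound~\cite[Theorem 1.1]{DP}}]\label{chernoff}
A sum $X$ of independent indicator variables with $\Ex[X]=\mu$ satisfies
$\Prob[X<\mu/2]\le e^{-\mu/8}$.
\end{lemma}

\begin{lemma}[{Efron--Stein inequality~\cite[Theorem 3.1]{BLM}}]\label{ES}
Let $X,X_1,\ldots,X_n$ be bounded functions of independent random variables
$Z_1,\ldots,Z_n$, where $X_v$ does not depend on $Z_v$. Then
$\Var X\le\sum_v\Ex[(X-X_v)^2]$.
\end{lemma}

The next two facts are well known, see~\cite[Lemma~7]{LMD} and~\cite{BKLgen}
respectively. We include their proofs.

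\begin{lemma}[Cut bound]\label{cutbound}
Let $0<\eta<1$. A graph with at most $n$ vertices and at most $k$ components has
at most $2^k(e/\eta)^{\eta n}$ vertex sets that are left by at most $\eta n$ edges.
\end{lemma}

\begin{proof}
Fix a rooted spanning tree in each component. A set is determined by the roots
that it contains and the tree edges that leave it. There are at most $2^k$ choices
for the former, and at most
$\sum_{i\le\eta n}\binom ni\le\eta^{-\eta n}(1+\eta)^n\le(e/\eta)^{\eta n}$ for
the latter.
\end{proof}

\begin{lemma}\label{marginal}
There is a constant $\Lambda\ge1$ such that $w(V)\le\Lambda n$ and
$\Prob[u\sim v\mid x_u]\le\Lambda w_uw_v/n$ for all $u\ne v$.
\end{lemma}

\begin{proof}
The first bound is part of~\eqref{W}. For the second, fix $x_u$, and let
$z:=w_uw_v/n$ and $R:=\dist{x_u-x_v}$. Since $\Prob[R\le r]\le2dr$,
\[
\Prob[u\sim v\mid x_u]\le c_U\int_0^1\Prob[(z/R)^\alpha>s]\,ds
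\le 2d\,c_U\,z\int_0^1s^{-1/\alpha}\,ds=O(z).\qedhere
\]
\end{proof}

\subsection{Uncovering Procedure}\label{secProc}

We generate $G$ from the positions and from independent uniform variables
$Y_{uv}=Y_{vu}\in[0,1]$, by letting $u\sim v$ if and only if $Y_{uv}<p_{uv}$.
For a constant $\eps\in(0,1/2]$ let
\[
F_\eps:=\{1,\ldots,\lfloor\eps n\rfloor\}.
\]
Every $f\in F_\eps$ has $w_f\le2\Lambda$, because at least $n/2$ vertices have
weight at least $w_f$.

We first uncover $G-F_\eps$ and the positions of its vertices, and denote this
information by $\cH_\eps$. The edges from a vertex $f\in F_\eps$ to
$V\setminus F_\eps$ are then determined by $x_f$ and $(Y_{fu})_{u\notin F_\eps}$.
Hence, \emph{given $\cH_\eps$, the vertices of $F_\eps$ choose their neighbours in
$V\setminus F_\eps$ independently of each other.}

\section{Proof of Theorem~\ref{mainThm}}\label{secProof}

We start with the destruction of the sparse cuts. The order of the quantifiers
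matters: $K$ is chosen before $\eps$.

\begin{lemma}\label{lCut}
For every $\delta>0$ there is a $K>0$ such that for every $\eps\in(0,1/2]$ there
is an $\eta>0$ with the following property. Let $L:=L_{K/\eps}(G-F_\eps)$. Then
w.h.p.\ every $S\subseteq V$ with $|L\cap S|\ge\delta n$ and
$|L\setminus S|\ge\delta n$ is left by more than $\eta n$ edges of $G$.
\end{lemma}

The proof rests on an auxiliary lemma, which is the only place where $d\ge2$ is
used.

\begin{lemma}\label{lBridge}
Let $\delta>0$, $\eps\in(0,1/2]$ and $\rho:=c_L^2\delta^4/9$. W.h.p.\ $\cH_\eps$
is such that for all disjoint $A,B\subseteq V\setminus F_\eps$ of size at least
$\delta n$ and all $f\in F_\eps$,
\[
\Prob[f\text{ has neighbours in both $A$ and $B$}\mid\cH_\eps]\ge\rho.
\]
\end{lemma}

\begin{proof}
Divide the circle into $n$ \emph{cells} of length $1/n$. For $i\in\{1,2\}$, let
$P_i$ count the unordered pairs of vertices outside $F_\eps$ whose $i$-th
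coordinates share a cell. This is a sum of pairwise independent indicators of mean
$1/n$, so its mean and its variance are at most $n/2$. By Chebyshev's inequality,
w.h.p.\ $P_1,P_2\le n$. Assume that this holds.

Suppose that the first coordinates of $A$ occupy $r$ cells, with multiplicities
$m_1,\ldots,m_r$. By the Cauchy--Schwarz inequality,
\[
\delta^2n^2\le|A|^2\le r\sum_{j}m_j^2\le r\,(n+2P_1)\le3rn,
\]
so $r\ge\delta^2n/3$. In the same way, the second coordinates of $B$ occupy at
least $\delta^2n/3$ cells. The coordinates of $x_f$ are independent. Thus with
probability at least $(\delta^2/3)^2$, the vertex $f$ shares its first cell with
some $u\in A$ and its second cell with some $u'\in B$. In that case both are within
distance $1/n$ of $f$, and since all weights are at least $1$, \eqref{EP} gives
$p_{fu},p_{fu'}\ge c_L$. Both edges are then present with probability at least
$c_L^2$.
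\end{proof}

\begin{proof}[Proof of Lemma~\ref{lCut}]
Take $\rho$ from Lemma~\ref{lBridge} and set $K:=32\Lambda/\rho$. Given $\eps$,
choose $\eta\in(0,1)$ with $\eta\ln(e/\eta)\le\rho\eps/64$. In particular,
$\eta\le\rho\eps/64$. Condition on an outcome of $\cH_\eps$ as in
Lemma~\ref{lBridge}. This determines the graph $G[L]$, which has at most
$w(V)\eps/K\le\rho\eps n/32$ components.

Call a partition $(A,B)$ of $L$ \emph{sparse} if $|A|,|B|\ge\delta n$ and at most
$\eta n$ edges join $A$ to $B$. By Lemma~\ref{cutbound}, there are at most
$e^{3\rho\eps n/64}$ sparse partitions. For each of them, the number of vertices in
$F_\eps$ with neighbours in both $A$ and $B$ is a sum of independent indicators,
with mean at least $\rho\lfloor\eps n\rfloor\ge\rho\eps n/2$. By
Lemma~\ref{chernoff}, it is at least $\rho\eps n/4>\eta n$, except with probability
$e^{-\rho\eps n/16}$. By a union bound, with probability at least
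$1-e^{-\rho\eps n/64}$ every sparse partition has more than $\eta n$ such vertices.

Now let $S$ be as in the lemma. If $(L\cap S,L\setminus S)$ is not sparse, then
more than $\eta n$ edges leave $S$ already within $L$. If it is sparse, then more
than $\eta n$ vertices $f\in F_\eps$ have neighbours in both $L\cap S$ and
$L\setminus S$. Whether or not $f\in S$, one of these two edges leaves $S$.
Different vertices $f$ give different edges, since $L\cap F_\eps=\emptyset$.
\end{proof}

Next we show that for a suitable $\eps$, little is lost by removing $F_\eps$.

\begin{lemma}\label{lScale}
For all $K,\delta>0$ there is a $J\in\mathbb N$ such that w.h.p.\ at least one
$\eps\in\{2^{-1},\ldots,2^{-J}\}$ satisfies
\[
D_\eps:=\big|L_{K/\eps}(G)\setminus L_{K/\eps}(G-F_\eps)\big|\le\delta n.
\]
\end{lemma}

It will be enough to bound expectations, because of the following variance
estimate.

\begin{lemma}\label{lVar}
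For every constant $t>0$ and every deterministic set $U\subseteq V$, the variable
$X:=|L_t(G[U])|$ has variance $o(n^2)$.
\end{lemma}

\begin{proof}
The variables $Z_v:=(x_v,(Y_{uv})_{u<v})$ are independent and determine $G$, and
$X_v:=|L_t(G[U\setminus\{v\}])|$ does not depend on $Z_v$. A vertex that is counted
by $X$ but not by $X_v$ is either $v$, or lies in a component of
$G[U\setminus\{v\}]$ that has weight below $t$ and contains a neighbour of $v$.
Each such component has fewer than $t$ vertices, so $0\le X-X_v\le1+t\deg(v)$.

Given $x_v$, the degree of $v$ is a sum of independent indicators, with mean at
most $\Lambda^2w_v$ by Lemma~\ref{marginal}. Hence
$\Ex[\deg(v)^2]\le\Lambda^2w_v+\Lambda^4w_v^2$. Lemma~\ref{ES} and~\eqref{W} give
$\Var X=O(\sum_vw_v^2)=O(w_{\max}\,w(V))=o(n^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lScale}]
Set $a:=2\Lambda^2$, $C:=ae^{2aK}$ and $J:=\lceil(2+2CK)/\delta\rceil$. Let $g_v$
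be the weight of the component of $v$ in $G$. Let $\varphi(z):=z$ for $z<K$, and
$\varphi(z):=0$ for $z\ge K$. We claim that for every constant $\eps\in(0,1/2]$,
\begin{equation}\label{key}
\Ex[D_\eps]\le\eps n+C\sum_{v\in V}\Ex[\varphi(\eps g_v)].
\end{equation}

Condition on $\cH_\eps$, and let $Q$ be a component of $G-F_\eps$ with
$w(Q)<K/\eps$. By Lemma~\ref{marginal}, each $f\in F_\eps$ has a neighbour in $Q$
with probability at most $a\,w(Q)/n\le1/2$, and these events are independent. So
the probability $q$ that none of them occurs satisfies
\[
1-q\le a\eps\,w(Q)\qquad\text{and}\qquad
q\ge\big(1-a\,w(Q)/n\big)^{\eps n}\ge e^{-2a\eps w(Q)}\ge e^{-2aK}.
\]
If none of them occurs, then $Q$ is also a component of $G$. In that case every
$v\in Q$ lies outside $L_{K/\eps}(G)$ and has $\varphi(\eps g_v)=\eps\,w(Q)$.
Therefore, for $v\in Q$,
\[
\Prob[v\in L_{K/\eps}(G)\mid\cH_\eps]\le1-q\le C\,q\,\eps\,w(Q)
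\le C\,\Ex[\varphi(\eps g_v)\mid\cH_\eps].
\]
Every vertex counted by $D_\eps$ lies in $F_\eps$ or in such a component $Q$.
Summing over $v$ and taking expectations proves~\eqref{key}.

The variable $g_v$ does not depend on $\eps$. The nonzero terms of
$\sum_{j=1}^J\varphi(2^{-j}g_v)$ form a geometric progression with ratio $1/2$ that
starts below $K$, so this sum is at most $2K$. Adding up~\eqref{key}, we obtain
\[
\sum_{j=1}^J\Ex[D_{2^{-j}}]\le(1+2CK)\,n.
\]
Since $D_\eps=|L_{K/\eps}(G)|-|L_{K/\eps}(G-F_\eps)|$, Lemma~\ref{lVar} and
Chebyshev's inequality show that w.h.p.\ each of the $J$ variables $D_{2^{-j}}$
exceeds its mean by at most $n/J$. Their sum is then at most
$(2+2CK)n\le J\delta n$, so one of them is at most $\delta n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
As $\delta$ is arbitrary, it suffices to exclude $(2\delta,\eta)$-cuts. Take $K$
from Lemma~\ref{lCut}, and then $J$ from Lemma~\ref{lScale}. Let $\eta$ be the
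smallest of the constants that Lemma~\ref{lCut} provides for
$\eps=2^{-1},\ldots,2^{-J}$. W.h.p.\ the conclusion of Lemma~\ref{lCut} holds for
all these $J$ values, and one of them has $D_\eps\le\delta n$. Fix this $\eps$, and
let $L:=L_{K/\eps}(G-F_\eps)$.

Let $(S,T)$ be a partition of a component of $G$ with $|S|,|T|\ge2\delta n$. The
component has weight at least $4\delta n\ge2^JK$, so it is contained in
$L_{K/\eps}(G)$, and all but at most $\delta n$ of its vertices are in $L$. Hence
$|L\cap S|\ge\delta n$ and $|L\setminus S|\ge|L\cap T|\ge\delta n$. By
Lemma~\ref{lCut}, more than $\eta n$ edges leave $S$, and all of them end in $T$.
\end{proof}

\section{Conclusion}

The absence of small separators in MCD-GIRGs comes from two properties of a newly
added vertex: it is unlikely to touch a given set of small weight
(Lemma~\ref{marginal}), and it has constant probability to join two given sets of
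linear size (Lemma~\ref{lBridge}). Once the weights satisfy~\eqref{W}, the power
law plays no role. In particular, the theorem also covers exponents $\beta\ge3$ and
constant weights, although for such weights it does not assert that a giant
component exists. If one exists, then it is unique: the last paragraph of the
proof also applies when $S$ and $T$ are two different components, and then no edge
leaves $S$.

The argument gives only $\eta=\exp(-\exp(O(\delta^{-4})))$, because of the number
of scales in Lemma~\ref{lScale}. It would be interesting to know how $\eta$ really
depends on $\delta$ under~\eqref{W}.

\end{document}
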